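\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\until}{\mapsto}
\DeclareMathOperator{\rad}{rad}

\title{Containing Internal DLA with a Single Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Lucas, Yadin and Yehudayoff showed that, on graphs with regular volume growth, a lower bound on Internal Diffusion Limited Aggregation (IDLA) implies the matching upper bound. This gave the limit-shape theorem on supercritical percolation clusters. We present a shorter proof. It uses neither the Abelian property nor an iteration over scales: we examine one annulus of the final aggregate, chosen by minimizing an explicit function of the radius. For the application to percolation, Shellef's inner bound can then be used exactly as he stated it.
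\end{abstract}

\section{Introduction}

In Internal Diffusion Limited Aggregation (IDLA), random walks leave the origin of a graph one after another, and each settles at the first vacant vertex it meets. The model is a special case of a construction of Diaconis and Fulton \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that on $\Z^d$ the occupied set is asymptotically a Euclidean ball. Its fluctuations are at most logarithmic, by work of Asselah and Gaudilli\`ere \cite{AG} and of Jerison, Levine and Sheffield \cite{JLS,JLS2}.

The ball is also the limit-shape on the supercritical percolation cluster. The first inclusion below is due to Shellef \cite{Sh}, and the second to Duminil-Copin, Lucas, Yadin and Yehudayoff \cite{DLYY}.

\begin{thm}\label{perco}
Let $d\ge2$ and $p>p_c(\Z^d)$. Let $\omega$ be the infinite cluster of bond percolation with parameter $p$, conditioned to contain the origin $o$. Write $B_o(n)$ for the set of vertices of $\omega$ at Euclidean distance less than $n$ from $o$, and $b_o(n)$ for its size. For almost every $\omega$ and every $\eps>0$, the aggregate of $b_o(n)$ particles started at $o$ almost surely satisfies
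$$B_o((1-\eps)n)\subset A_{b_o(n)}(o)\subset B_o((1+\eps)n)\qquad\text{for all large }n.$$
\end{thm}

The main theorem of \cite{DLYY}, restated as Theorem~\ref{main} below, derives such an upper bound from a lower bound on a general graph. The original proof pauses the particles on a sphere, restarts them, and pauses them again on a larger sphere whose radius depends on how many are left. This is repeated until few particles remain. The successive radii are then summed, and the Abelian property identifies the law of the outcome. The same scheme was later used on the Sierpinski gasket \cite{CHST} and on mated-CRT maps \cite{BG}. The related estimates on thin tentacles in $\Z^d$, \cite[Lemma~A]{JLS} and \cite{AG2}, also work through a sequence of shells.

Our proof lets the process run undisturbed and looks at the result. Let $N(a)$ be the number of particles that have settled outside $B_o(a)$. For a small constant $\delta$, choose the radius $a$ that minimizes
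$$\delta a+N(a)^{1/d}.$$
By minimality, the annulus of width $N(a)^{1/d}$ around $B_o(a)$ holds only a small fraction of these $N(a)$ particles. But a nearly empty annulus captures a fixed proportion of the walks that try to cross it. So $N(a)$ must be small, and the aggregate ends just beyond radius $a$.

Several ingredients come from \cite{DLYY}: the counting argument of Lemma~\ref{lem:escape}, the use of a ball centered midway across an annulus of width $N(a)^{1/d}$, and the use of connectivity for the last few particles. We prove all of them here. Minimizing a linearly penalized function is a familiar device in analysis, as in Ekeland's principle \cite{Ek}. Our contribution is to use it to dispense with the pausing, the iteration and the Abelian property. The whole proof of Theorem~\ref{main} is in Section~\ref{sec:proof}.

\subsection{Definition of IDLA}

Let $G$ be an infinite, connected, locally finite graph with an origin $o$ and a metric $\rho$. We write
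$$B_x(r)=\{y:\rho(x,y)<r\},\qquad b_x(r)=|B_x(r)|,\qquad \rad(A)=\max_{y\in A}\rho(o,y).$$
Let $\xi_1,\xi_2,\ldots$ be independent simple random walks from $x$. Set $A_0(x)=\emptyset$, and obtain $A_t(x)$ by adding to $A_{t-1}(x)$ the first vertex of $\xi_t$ outside it. We say that $\xi_t$ \emph{settles} at this vertex. For $t\ge1$, the set $A_t(x)$ is connected, contains $x$ and has $t$ elements.

The \emph{stopped} aggregate $A_t(x\until r)$ is built from the same walks by the same rule, except that each walk is killed when it exits $B_x(r)$. It is needed only for the assumptions and the statement of Theorem~\ref{main}. Induction on $t$ gives
\begin{equation}\label{mono}
A_t(x\until r)\subset A_t(x)\cap B_x(r).
\end{equation}
Indeed, if $\xi_t$ adds $z$ to the stopped aggregate, then all its earlier positions lie in $A_{t-1}(x\until r)\subset A_{t-1}(x)$. So either $z\in A_{t-1}(x)$, or $\xi_t$ adds $z$ to it.

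\subsection{Assumptions}

The following three conditions are those of \cite{DLYY}. They involve real constants $c\ge1$, $d\ge1$ and $\alpha\in(0,1]$.

\medbreak\noindent\textbf{Continuity $(C)$:} $\rho(x,y)\le c$ whenever $x$ and $y$ are neighbors.

\medbreak\noindent\textbf{Regular volume growth $(VG)$:} for all large $n$,
$$r^d/c\le b_x(r)\le c\,r^d\qquad\text{if }x\in B_o(n)\text{ and }n^{1/d^3}\le r\le n.$$

\noindent\textbf{Weaker lower bound $(wLB)$:} for all large $n$,
$$\Pr\big[B_x(r)\subset A_{b_x(r/\alpha)}(x\until r)\big]\ge\alpha\qquad\text{if }x\in B_o(n+r)\text{ and }n^{1/d^3}\le r\le n.$$

In \cite{DLYY} the last two are required for every $n>0$, with any $d>0$. That requirement forces $d>1$, since otherwise $(VG)$ fails for $r=n\to0$. So nothing is lost by taking $d\ge1$.

The core of the argument uses $(VG)$ and $(wLB)$ only through the next property, which concerns a single walk (see Lemma~\ref{lem:escape}).

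\medbreak\noindent\textbf{Escape $(E)$:} there is $\eta\in(0,1)$ such that the following holds for all large $r$. If $y\in B_o(r^{d^3})$ and $|S\cap B_y(r)|\le\eta r^d$, then with probability at least $\eta$ a walk from $y$ visits $B_y(r)\setminus S$ before exiting $B_y(r)$.

\subsection{Main results}

Here is the main theorem of \cite{DLYY}.

\begin{thm}\label{main}
Assume $(C)$, $(VG)$ and $(wLB)$. There is $c_1=c_1(c,d,\alpha)>0$ such that, for every $\eps>0$,
$$\Pr\big[A_{b_o(n)}(o)\not\subset B_o((1+\eps)n)\ \ i.o.\big]\le\Pr\big[|A_{b_o(n)}(o\until n)|<b_o(n)(1-c_1\eps^d)\ \ i.o.\big].$$
\end{thm}

Its hypotheses therefore give a sharp upper bound as soon as the stopped aggregate nearly fills the ball.

\begin{cor}
Assume in addition that $|A_{b_o(n)}(o\until n)|/b_o(n)\to1$ almost surely. Then, for every $\eps>0$, almost surely $A_{b_o(n)}(o)\subset B_o((1+\eps)n)$ for all large $n$.
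\end{cor}

We obtain Theorems~\ref{perco} and~\ref{main} from an inequality that holds at all times and radii simultaneously.

\begin{thm}\label{radius}
Assume $(C)$ and $(E)$ with $d>1$. There are a constant $C=C(d,\eta)$ and an almost surely finite random variable $K$ such that, for all $t\ge1$ and $n\ge0$,
$$\rad(A_t(o))\le R+c\,(R^{1/d}+K),\qquad\text{where }R=n+1+C\,|A_t(o)\setminus B_o(n)|^{1/d}.$$
\end{thm}

\section{An upper bound on IDLA on percolation clusters}

We deduce Theorem~\ref{perco} from Theorem~\ref{radius}, with $G=\omega$ and $\rho$ the Euclidean distance. The deduction in \cite{DLYY} calls on a stopped and quantitative form of Shellef's theorem. We need only the following published facts, valid for almost every $\omega$.

\begin{description}
\item[Inner bound.] Almost surely, for every $\eps>0$ and all large $n$, we have $B_o((1-\eps)n)\subset A_{b_o(n)}(o)$ \cite[Theorem~1.1]{Sh}. Shellef's walk is lazy, which does not affect the aggregate.

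\item[Density.] By the ergodic theorem, $b_o(n)/n^d$ converges to a positive constant.

\item[Heat kernel.] Let $Y$ be the simple random walk on $\omega$ jumping at rate one. By \cite[Theorem~1, (0.5) and Lemma~1.1(a)]{Ba}, there are constants $c_2,c_3,\beta>0$ and random variables $T_x\ge1$ with $\Pr_p[x\in\omega,\,T_x\ge m]\le c_2e^{-c_3m^\beta}$ such that, for $x,z\in\omega$ and $s\ge T_x$,
$$\Pr_x[Y_s=z]\le\begin{cases}c_2s^{-d/2}e^{-c_3|x-z|_1^2/s}&\text{if }|x-z|_1\le s,\\ c_2e^{-c_3|x-z|_1}&\text{otherwise.}\end{cases}$$
\end{description}

Condition $(C)$ holds with $c=1$, so we check $(E)$. By the Borel--Cantelli lemma, almost every $\omega$ has $T_x\le r$ throughout $B_o(2r^{d^3})$ once $r$ is large. For such $x$ and all $s\ge r$, the heat kernel bound gives
\begin{equation}\label{heat}
\max_z\Pr_x[Y_s=z]\le c_4s^{-d/2},\qquad\E_x\big[\rho(x,Y_s)^2\big]\le c_4s,
\end{equation}
with $c_4=c_4(d,p)$.

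Start $Y$ at $y\in B_o(r^{d^3})$, let $\tau$ be its exit time from $B_y(r)$, and put $s=r^2/(64c_4)$. If $\tau\le s$, then $\rho(y,Y_{2s})\ge r/2$, or $\rho(Y_\tau,Y_{2s})\ge r/2$ with $2s-\tau\in[s,2s]$. By \eqref{heat}, Markov's inequality and the strong Markov property at $\tau$,
$$\Pr_y[\tau\le s]\le2\cdot\frac{2c_4s}{(r/2)^2}=\frac14.$$
If $|S\cap B_y(r)|\le\eta r^d$, then also
$$\Pr_y[Y_s\in S\cap B_y(r)]\le c_4(64c_4)^{d/2}\eta\le\frac14$$
for a small enough constant $\eta\le1/2$. So with probability at least $1/2$ we have $\tau>s$ and $Y_s\in B_y(r)\setminus S$. This proves $(E)$.

By the inner bound, for every $\eps\in(0,1)$ we eventually have
$$|A_{b_o(n)}(o)\setminus B_o(n)|\le b_o(n)-b_o((1-\eps)n).$$
The left side is thus $o(n^d)$, by the convergence of the density. Theorem~\ref{radius} now gives $\rad(A_{b_o(n)}(o))\le n+o(n)$, which completes the proof of Theorem~\ref{perco}.\qed

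\section{Proof of Theorems~\ref{main} and~\ref{radius}}\label{sec:proof}

We abbreviate $A_t=A_t(o)$ and $B(a)=B_o(a)$. A simple path in $A_t$ from $o$ makes at most $|A_t\setminus B(a)|$ steps after its last visit to $B(a)$, or in total if $a=0$. Since $A_t$ is connected, $(C)$ gives
\begin{equation}\label{conn}
\rad(A_t)\le a+c\,|A_t\setminus B(a)|\qquad\text{for all }a\ge0.
\end{equation}

The first lemma is the counting argument of \cite{DLYY}.

\begin{lemma}\label{lem:escape}
If $d>1$, then $(VG)$ and $(wLB)$ imply $(E)$ with $\eta=\alpha^{d+1}/(2c^2)$.
\end{lemma}

\begin{proof}
Take $y$ and $S$ as in $(E)$, and let $q$ be the probability to be bounded. Put $Q=B_y(r)\setminus S$ and $t=b_y(r/\alpha)$. For large $r$, the assumptions with $n=r^{d^3}$ give $|Q|\ge r^d/(2c)$ and $t\le c(r/\alpha)^d$. They also show that $A_t(y\until r)$ covers $Q$ with probability at least $\alpha$. When it does, at least $|Q|$ of its $t$ walks visit $Q$ before exiting $B_y(r)$. Taking expectations, $tq\ge\alpha|Q|$, so $q\ge\eta$.
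\end{proof}

Next we show that many particles cannot settle beyond an annulus that stays nearly empty. Given $\eta$ from $(E)$, set $\gamma=\eta/16^d$. For integers $a\ge0$ and $k\ge1$, let $h=\lfloor k^{1/d}\rfloor$ and $\Sigma=B(a+h)\setminus B(a)$. Call the pair $(a,k)$ \emph{bad} if, at some time $t$,
$$V_t:=|A_t\cap\Sigma|\le\gamma k\qquad\text{and}\qquad U_t:=|A_t\setminus B(a+h)|\ge k/2.$$

\begin{lemma}\label{lem:annulus}
Assume $(C)$ and $(E)$ with $d>1$. Almost surely, only finitely many pairs $(a,k)$ with $a\le k^d$ are bad.
\end{lemma}

\begin{proof}
Fix a large $k$ and $a\le k^d$, and let $r=h/3\ge k^{1/d}/6$. Condition on the first $t$ walks, and suppose that $V_t\le\gamma k$. Let $u$ and $v$ be the conditional probabilities that $\xi_{t+1}$ settles outside $B(a+h)$ and in $\Sigma$, respectively.

With probability at least $u$, this walk reaches the complement of $B(a+h/2)$ without having settled earlier. Let $y$ be the vertex at which it first does so. By $(C)$, and since $k$ is large,
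$$B_y(r)\subset\Sigma\subset B(2k^d)\subset B(r^{d^3}).$$
In particular $|A_t\cap B_y(r)|\le\gamma k\le\eta r^d$. By $(E)$ and the strong Markov property, the walk goes on to settle in $B_y(r)$ with probability at least $\eta$. Hence $v\ge\eta u$.

It follows that
$$Z_t=(1+\eta/2)^{U_t}\,2^{-V_t}\,\mathbf 1_{\{V_t\le\gamma k\}}$$
is a nonnegative supermartingale with $Z_0=1$. Indeed, it stays at $0$ once $V_t>\gamma k$, and until then the conditional mean of $Z_{t+1}/Z_t$ is at most $1+\eta u/2-v/2\le1$.

If $(a,k)$ is bad, then at some time
$$Z_t\ge(1+\eta/2)^{k/2}\,2^{-\gamma k}\ge e^{\eta k/8-\gamma k}\ge e^{\gamma k}.$$
By the maximal inequality, this has probability at most $e^{-\gamma k}$. Since $\sum_k(k^d+1)e^{-\gamma k}<\infty$, the Borel--Cantelli lemma applies.
\end{proof}

What remains is deterministic: we choose the annulus.

\begin{proof}[Proof of Theorem~\ref{radius}]
Let $K$ be the largest $k$ in a bad pair $(a,k)$ with $a\le k^d$, or $0$ if there is no such pair. It is almost surely finite by Lemma~\ref{lem:annulus}. Fix $t$, and write $N(a)=|A_t\setminus B(a)|$ and $\delta=\gamma/d$. Let $a$ minimize
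$$\delta a+N(a)^{1/d}$$
over the nonnegative integers, and put $k=N(a)$.

If $k\ge1$, compare $a$ with $a+h$, where $h=\lfloor k^{1/d}\rfloor$. This gives
$$N(a+h)\ge(k^{1/d}-\delta h)^d\ge(1-\delta)^dk\ge(1-\gamma)k.$$
So $U_t\ge k/2$ and $V_t=k-N(a+h)\le\gamma k$, that is, $(a,k)$ is bad. By the definition of $K$, either $k\le K$ or $k<a^{1/d}$. In all cases, \eqref{conn} yields
$$\rad(A_t)\le a+c\,(a^{1/d}+K).$$
Finally, comparing $a$ with $\lceil n\rceil$ gives $a\le n+1+N(n)^{1/d}/\delta$. This is the claim, with $C=1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $d>1$, Theorem~\ref{radius} applies by Lemma~\ref{lem:escape}. If $d=1$, we use instead \eqref{conn} with $a=n$, and set $C=c$. Let $c_1=(2C)^{-d}/c$.

Suppose that $|A_{b_o(n)}(o\until n)|\ge b_o(n)(1-c_1\eps^d)$ for all large $n$. By \eqref{mono} and $(VG)$,
$$|A_{b_o(n)}\setminus B(n)|\le c_1\eps^db_o(n)\le\Big(\frac{\eps n}{2C}\Big)^d.$$
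So, outside a null set, $\rad(A_{b_o(n)})\le(1+\eps/2)n+o(n)$, which is eventually less than $(1+\eps)n$. The event on the left in Theorem~\ref{main} is therefore contained, up to a null set, in the event on the right.
\end{proof}

\end{document}
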